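\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The phase diagram of a model for swarming]{The complete phase diagram of a model for swarming with Newtonian repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Burchard--Choksi--Topaloglu swarming model with Newtonian repulsion in every dimension $N\geq3$ and for every attraction exponent $\alpha>0$. For every mass the minimizer is unique up to translations and radial. Two critical masses, which we identify, separate a liquid, an intermediate and a solid phase, and they coincide only for $\alpha=2$. The main new tool is a sharp inequality for the projections of a bounded density onto subspaces of codimension two.
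\end{abstract}

\maketitle

\section{Introduction and main result}

Let $N\geq3$ and $\alpha>0$. This paper concerns the energy
$$
\E_\alpha[\rho]=\frac12\iint_{\R^N\times\R^N}\rho(x)\left(\frac1{|x-y|^{N-2}}+|x-y|^\alpha\right)\rho(y)\,dx\,dy
$$
and, for $m>0$, the minimization problem
$$
E_\alpha(m)=\inf_{\rho\in\A_m}\E_\alpha[\rho]\,,\qquad \A_m=\left\{\rho:\ 0\leq\rho\leq1\,,\ \int_{\R^N}\rho\,dx=m\right\}.
$$
Burchard, Choksi and Topaloglu \cite{BCT} proposed this problem, in which $\rho$ can be read as the density of a swarm whose members repel each other at short distances, attract each other at long distances, and cannot be packed beyond density one. Minimizers exist for all $\alpha$ and $m$ \cite{CFT}.

Following Frank and Lieb \cite{FL1}, we call a minimizer \emph{liquid} if $|\{\rho=1\}|=0$, \emph{intermediate} if $0<|\{\rho=1\}|<m$, and \emph{solid} if $|\{\rho=1\}|=m$. They proved for $N=3$ that minimizers are liquid when $m$ is small enough and solid when $m$ is large enough. They left open whether minimizers are unique and radial, and whether the intermediate phase occurs, which they expected to be the typical behavior. We answer these questions for all $N\geq3$, $\alpha$ and $m$, and we locate the transitions.

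\begin{theorem}\label{main1}
For every $N\geq3$, $\alpha>0$ and $m>0$ the minimizer for $E_\alpha(m)$ is unique up to translations. It is radial about its center of mass and its support is a ball.
\end{theorem}

To describe the transitions we need some notation. Let $B_r\subset\R^N$ be the centered ball of radius $r$, let $\omega_n$ be the volume of the unit ball in $\R^n$, and put
$$
d=N-2\,,\qquad \kappa=dN\omega_N\,,\qquad \gamma=\alpha(\alpha+d)/\kappa\,.
$$
Let $\Lambda$ be the largest eigenvalue of the operator with kernel $|x-y|^{\alpha-2}$ on $L^2(B_1)$. Let $\eta$ be the corresponding positive eigenfunction, normalized by $\sup\eta=1$ and extended by zero. We set
$$
R_*=(\gamma\Lambda)^{-1/(\alpha+d)}\,,\qquad m_{c_1}=R_*^N\int_{B_1}\eta\,dx\,,\qquad m_{c_2}=\omega_N\left(\frac d\beta\right)^{N/(\alpha+d)},
$$
where
$$
\beta=\begin{cases}\dfrac{\alpha(N+\alpha)}{2(N+\alpha-1)}\,b&\text{if }\alpha\leq2\,,\\[3mm] 2b-\dfrac{2N}{N+\alpha}&\text{if }\alpha\geq2\,,\end{cases}
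\qquad
b=\frac{2^{N+\alpha}\,\Gamma(\frac N2+1)\,\Gamma(\frac{N+\alpha+1}2)}{(N+\alpha)\,\sqrt\pi\ \Gamma(N+\frac\alpha2)}\,.
$$

\begin{theorem}\label{main2}
One has $m_{c_1}<m_{c_2}$ if $\alpha\neq2$ and $m_{c_1}=m_{c_2}$ if $\alpha=2$. Let $\rho$ be the centered minimizer for $E_\alpha(m)$ and let $R$ be the radius of its support.
\begin{enumerate}
\item If $m\leq m_{c_1}$, then $\rho(x)=(m/m_{c_1})\,\eta(x/R_*)$. This density is liquid, unless $\alpha=2$ and $m=m_{c_1}$.
\item If $m_{c_1}<m<m_{c_2}$, then $\rho$ is intermediate. More precisely, there is an $a\in(0,R)$ with the following property. For $\alpha<2$ one has $\rho=1$ in $B_a$, while in $B_R\setminus\overline{B_a}$ the density is strictly decreasing with values in $(0,1)$. For $\alpha>2$ one has $\rho=1$ in $B_R\setminus\overline{B_a}$, while in $B_a$ the density is strictly increasing with values in $(0,1)$.
\item If $m\geq m_{c_2}$, then $\rho=\chi_{B_R}$.
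\end{enumerate}
\end{theorem}

Thus the swarm freezes from the center when $\alpha<2$ and from the surface when $\alpha>2$. In three dimensions $m_{c_2}=\frac{4\pi}3\beta^{-3/(\alpha+1)}$ with
$$
\beta=\frac{3\alpha\,2^{\alpha+1}}{(\alpha+2)(\alpha+4)}\quad\text{if }\alpha\leq2\,,\qquad \beta=\frac{6\,(2^{\alpha+2}-\alpha-4)}{(\alpha+3)(\alpha+4)}\quad\text{if }\alpha\geq2\,.
$$
For example, if $N=3$ and $\alpha=1$, then $\eta(x)=\sin(\pi|x|/2)/(\pi|x|/2)$ in $B_1$, and the intermediate phase is the interval $\sqrt2\,\pi<m<\frac{5\sqrt5}6\,\pi$.

Some cases of these theorems were known. The case $\alpha=2$ is solved in \cite{BCT}. Lopes \cite{Lo} proved uniqueness and symmetry for $2\leq\alpha\leq4$, using the convexity of $\E_\alpha$ on centered densities, and he found the three phases explicitly for $N=3$, $\alpha=4$. Frank and Lieb \cite{FL2} proved for every $\alpha$ that balls are the only minimizers when $m$ is sufficiently large, with a threshold that is not sharp. The threshold for stability of the ball under perturbations of its boundary is computed in \cite{BoCrTo}. For the problem without the constraint $\rho\leq1$, the profile $\eta$ was found as an equilibrium in \cite{FHK,FH}. Uniqueness for that problem is known for attraction close to quadratic \cite{ST} and for $\alpha$ slightly outside of $[2,4]$ \cite{Sh}. The survey \cite{Fr} asks whether symmetry breaking occurs and whether the support of a minimizer is convex. Theorem \ref{main1} settles both questions for Newtonian repulsion. We make no claim for other repulsion exponents, for which \cite{BCH} gives evidence of symmetry breaking.

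For $\alpha\geq2$ our proof writes $\E_\alpha$ as an average, over all projections onto $\R^{N-2}$, of an energy which is convex along generalized geodesics of optimal transport \cite{Mc,AGS}. The difficulty is to retain the constraint $\rho\leq1$ after projecting. This is done by Proposition \ref{key}, which appears to be new. Projections were used for anisotropic interaction energies in \cite{CS}, and other averaged inequalities for projections of bounded densities are in \cite{DPP}. For $\alpha<2$ we combine a comparison of mass functions (as used, for instance, in \cite{Ya}) with Talenti's method \cite{Ta} and a virial identity.

We close the introduction with two consequences. The first concerns the shape optimization problem
$$
I_\alpha(m)=\inf\left\{\E_\alpha[\chi_\Omega]:\ \Omega\subset\R^N\,,\ |\Omega|=m\right\}.
$$
It proves the conjecture of \cite{FL1} that a single critical mass separates existence from non-existence.

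\begin{corollary}\label{shape}
The problem $I_\alpha(m)$ has a minimizer if and only if $m\geq m_{c_2}$, and then the minimizers are precisely the balls of volume $m$.
\end{corollary}

\begin{corollary}\label{measures}
Up to translations, the only minimizer of $\E_\alpha$ among probability measures is $m_{c_1}^{-1}\eta(x/R_*)\,dx$.
\end{corollary}

\begin{proof}[Proof of Corollaries \ref{shape} and \ref{measures}]
By \cite[Thm.~4.4]{BCT}, a set minimizes $I_\alpha(m)$ if and only if its characteristic function minimizes $E_\alpha(m)$. So Corollary \ref{shape} follows from Theorems \ref{main1} and \ref{main2}. Minimizers among probability measures exist and have bounded densities; see \cite{CCP,CDM} and \cite[Sec.~5]{BCT}. If $\rho$ is such a density, then $m\rho$ minimizes $E_\alpha(m)$ for all small $m$, and the two theorems apply again.
\end{proof}

\section{Projections of bounded densities}\label{sec:proj}

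We first recall Brenier's theorem (\cite{Br}, \cite[Ch.~2]{Vi}). Let $f$ and $\nu$ be non-negative, compactly supported functions on $\R^d$, both of integral $m$. The maximum of $\int z\cdot p\,d\pi(z,p)$ over all couplings $\pi$ of $f$ and $\nu$ equals
\begin{equation}\label{eq:dual}
\min_{\psi\text{ convex}}\left(\int\psi f\,dz+\int\psi^*\nu\,dp\right),
\end{equation}
where $\psi^*$ is the Legendre transform. A convex function $\psi$ attains the minimum if and only if $\nabla\psi$ pushes $f$ forward to $\nu$, and the minimum equals $\int z\cdot\nabla\psi\,f\,dz$. We call such a $\psi$ a \emph{Brenier potential} from $f$ to $\nu$. Its gradient is unique a.e.\ on $\{f>0\}$. We can and will choose $\psi$ Lipschitz on $\R^d$ with constant $\sup_{\supp\nu}|p|$, and with $\psi(0)=0$.

If $f$ is continuous, then the non-negative measures $\partial_i^2\psi$, restricted to the open set $\{f>0\}$, do not depend on the choice of $\psi$. Hence we may define
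$$
\J_\nu[f]=\int z\cdot\nabla\psi\,f\,dz-\frac1{4\pi}\int f^2\,d(\Delta\psi)\,.
$$

We write $\langle\,\cdot\,\rangle$ for the average over orthogonal $N\times N$ matrices $O$ with respect to Haar measure, and $P_O$ for the $d\times N$ matrix consisting of the first $d$ rows of $O$. The push-forward of a density $\rho$ under $P_O$ is
$$
f_O(z)=\int_{\R^2}\rho\big(O^{-1}(z,y)\big)\,dy\,,\qquad z\in\R^d\,.
$$

\begin{proposition}\label{key}
Let $\rho\in\A_m$ be continuous and compactly supported. Then for every non-negative, compactly supported function $\nu$ on $\R^d$ of integral $m$,
$$
\langle\J_\nu[f_O]\rangle\geq0\,.
$$
\end{proposition}

The constant $1/(4\pi)$ is optimal. Indeed, the projection of $\chi_{B_R}$ is $f=\pi(R^2-|z|^2)_+$, and an integration by parts gives $\J_\nu[f]=0$ for every $\nu$. For $N=3$, Step 2 below is a relative of Dupin's classical theorem on the curvature of the surface of centers of a floating body.

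\begin{proof}
For a $d\times N$ matrix $A$ let
$$
h(A)=\max\left\{\int p\cdot Ax\,d\pi(x,p):\ \pi\text{ is a coupling of }\rho\text{ and }\nu\right\}.
$$
This function is convex and Lipschitz. If $A$ has rank $d$, then $h(A)$ is the value \eqref{eq:dual} for $f=A_\#\rho$. We shall compute an averaged second difference of $h$ in two ways.

\emph{Step 1. Stability.} Let $A_n\to P_O$ and let $\psi_n$ be Brenier potentials from $(A_n)_\#\rho$ to $\nu$. Along a subsequence they converge locally uniformly to a convex function $\psi$. We have $\psi_n^*\geq0$ and $\liminf\psi_n^*\geq\psi^*$, so Fatou's lemma and the continuity of $h$ show that $\psi$ is a Brenier potential from $f_O$ to $\nu$. Along the same subsequence $\partial_i^2\psi_n\to\partial_i^2\psi$ weakly as measures. Consequently, along the full sequence,
\begin{equation}\label{eq:stab}
\int\zeta_n\,d(\partial_i^2\psi_n)\to\int\zeta\,d(\partial_i^2\psi)\,,
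\end{equation}
provided the $\zeta_n$ are continuous, are supported in a fixed compact set, and converge uniformly to a function $\zeta$ that vanishes outside $\{f_O>0\}$. In particular, $\J_\nu[f_O]$ is continuous in $O$.

\emph{Step 2. A lower bound on second differences.} Fix $O$. We use the coordinates $Ox=(z,y)\in\R^d\times\R^2$ and write $f=f_O$, $P=P_O$. For $1\leq i\leq d$ and $j=1,2$ let $C_{ij}x=y_je_i$, and set
$$
\Sigma_t(O)=t^{-2}\sum_{i,j}\big(h(P+tC_{ij})+h(P-tC_{ij})-2h(P)\big)\geq0\,.
$$
We claim that, with $\psi$ a Brenier potential from $f$ to $\nu$,
\begin{equation}\label{eq:lower}
\liminf_{t\to0}\Sigma_t(O)\geq\frac1{2\pi}\int f^2\,d(\Delta\psi)\,.
\end{equation}

Let $\bar y(z)=f(z)^{-1}\int y\,\rho(z,y)\,dy$ where $f(z)>0$, and $\bar y(z)=0$ elsewhere. Let $\psi_t$ be a Brenier potential from $(P+tC_{ij})_\#\rho$ to $\nu$. Then
$$
h(P+tC_{ij})=\iint\psi_t(z+ty_je_i)\,\rho\,dy\,dz+\int\psi_t^*(\nabla\psi(z))\,f\,dz\,.
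$$
Inserting $\psi_t^*(p)\geq p\cdot(z+t\bar y_je_i)-\psi_t(z+t\bar y_je_i)$, we obtain
\begin{equation}\label{eq:gap}
\begin{split}
&h(P+tC_{ij})-h(P)-t\int\bar y_j\,\partial_i\psi\,f\,dz\\
&\qquad\geq\iint\big(\psi_t(z+ty_je_i)-\psi_t(z+t\bar y_je_i)\big)\,\rho\,dy\,dz\,.
\end{split}
\end{equation}
The function
$$
\Theta(z,s)=\int(y_j-s)_+\,\rho(z,y)\,dy-\left(\int(y_j-s)\,\rho(z,y)\,dy\right)_+
$$
is continuous and compactly supported on $\R^d\times\R$. For $F\in C^2(\R)$, Taylor's formula gives
$$
\int\big(F(y_j)-F(\bar y_j)\big)\,\rho(z,y)\,dy=\int F''(s)\,\Theta(z,s)\,ds\,.
$$
Therefore the right side of \eqref{eq:gap} equals
$$
t^2\int\zeta_t\,d(\partial_i^2\psi_t)\qquad\text{with}\qquad\zeta_t(z)=\int\Theta(z-tse_i,s)\,ds\,.
$$
(This is immediate for smooth $\psi_t$ and follows in general by mollification.) As $t\to0$, the functions $\zeta_t$ converge uniformly to $\zeta_0$, and the choice $F(s)=s^2$ shows that $\zeta_0(z)=\frac12\int(y_j-\bar y_j)^2\rho\,dy$. We add \eqref{eq:gap} for $t$ and $-t$, use \eqref{eq:stab} and sum over $i$ and $j$. This yields
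$$
\liminf_{t\to0}\Sigma_t(O)\geq\int\left(\int_{\R^2}|y-\bar y(z)|^2\rho(z,y)\,dy\right)d(\Delta\psi)(z)\,.
$$
Since $0\leq\rho\leq1$, the inner integral is at least the moment of inertia of a disc of area $f(z)$, which is $f(z)^2/(2\pi)$. This proves \eqref{eq:lower}.

\emph{Step 3. Averaging.} Let $S_i$ be the map of $\R^d$ that multiplies the $i$-th coordinate by $\sqrt{1+t^2}$. We have $P_O\pm tC_{ij}=S_iP_{UO}$, where $U$ is a rotation in the coordinate plane $(i,d+j)$ which does not depend on $O$. By the invariance of Haar measure,
$$
\langle\Sigma_t\rangle=\langle\Sigma_t'\rangle\qquad\text{with}\qquad\Sigma'_t(O)=4t^{-2}\sum_i\big(h(S_iP_O)-h(P_O)\big)\,.
$$
The functions $\Sigma_t'$ are uniformly bounded because $h$ is Lipschitz. Using $\psi$ as a trial function in \eqref{eq:dual}, we get $h(S_iP_O)-h(P_O)\leq\int(\psi(S_iz)-\psi(z))f_O\,dz$, and so
$$
\limsup_{t\to0}\Sigma_t'(O)\leq2\int z\cdot\nabla\psi\,f_O\,dz\,.
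$$
By Fatou's lemma, $\langle\liminf\Sigma_t\rangle\leq\langle\limsup\Sigma_t'\rangle$. Together with \eqref{eq:lower} this is the assertion.
\end{proof}

\section{The Euler--Lagrange equation}

For compactly supported $\rho\in\A_m$ we put
$$
\phi_\rho=(|x|^{-d}+|x|^\alpha)*\rho\,,\qquad G_\rho=\gamma\,|x|^{\alpha-2}*\rho\,.
$$
The function $G_\rho$ is continuous and positive. The potential $\phi_\rho$ tends to infinity at infinity and satisfies
\begin{equation}\label{eq:lap}
\Delta\phi_\rho=\kappa\,(G_\rho-\rho)\,.
\end{equation}
Hence it belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and in particular to $C^1$. The weak derivatives of a Sobolev function vanish a.e.\ on each of its level sets. As observed in \cite[Sec.~2]{FL1}, it follows that
\begin{equation}\label{eq:flat}
\rho=G_\rho\qquad\text{a.e.\ on every level set of }\phi_\rho\,.
\end{equation}
We regard radial functions also as functions of $r=|x|$. For radial $\rho$ let
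$$
M_\rho(r)=\int_{B_r}\rho\,dx\,,\qquad L_\rho(r)=\int_{B_r}G_\rho\,dx\,.
$$
Then \eqref{eq:lap} becomes
\begin{equation}\label{eq:rad}
N\omega_Nr^{N-1}\phi_\rho'(r)=\kappa\,\big(L_\rho(r)-M_\rho(r)\big)\,.
\end{equation}

We call $\rho\in\A_m$ \emph{critical} if it has compact support and if there is a $\mu\in\R$ such that $u_\rho:=\mu-\phi_\rho$ satisfies
\begin{equation}\label{eq:el}
\rho=1\quad\text{a.e.\ on }\{u_\rho>0\}\,,\qquad\rho=0\quad\text{a.e.\ on }\{u_\rho<0\}\,.
\end{equation}
Every minimizer for $E_\alpha(m)$ is critical \cite[Lem.~4.2 and 4.3]{BCT}.

\begin{lemma}\label{radialex}
For every $m>0$ there is a radial critical density in $\A_m$.
\end{lemma}

\begin{proof}
We minimize $\E_\alpha$ over the radial elements of $\A_m$. Since $|x-y|\geq|x|$ for $x\cdot y\leq0$, these satisfy $\E_\alpha[\rho]\geq\frac m4\int|x|^\alpha\rho\,dx$. So a weak $L^2$ limit $\sigma$ of a minimizing sequence lies in $\A_m$. It is a minimizer in the radial class, since $\E_\alpha$ is a supremum of weakly continuous functionals (truncate the kernel and the domain). Its potential $\phi_\sigma$ is radial and continuous and tends to infinity. Differentiating $\E_\alpha[(1-t)\sigma+t\tau]$ at $t=0$, we find $\int\phi_\sigma\tau\geq\int\phi_\sigma\sigma$ for all radial, compactly supported $\tau\in\A_m$. The bathtub principle \cite[Thm.~1.14]{LL} now gives \eqref{eq:el}, and hence also the compactness of the support.
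\end{proof}

\section{A comparison principle for $\alpha<2$}\label{sec:weak}

In this section $0<\alpha<2$. Let $\mathcal S_m$ be the set of radial, non-increasing, compactly supported elements of $\A_m$. For $\sigma\in\mathcal S_m$ the function $G_\sigma$ is strictly decreasing. So is $k_r=\gamma|x|^{\alpha-2}*\chi_{B_r}$, which tends to zero at infinity, and
\begin{equation}\label{eq:mono}
L_\sigma(r)=\int_{\R^N} k_r\,\sigma\,dx=\int_0^\infty M_\sigma(s)\,(-dk_r(s))\,.
\end{equation}
Thus $L_\sigma$ is a monotone function of $M_\sigma$. We shall characterize the minimizer by the equation
\begin{equation}\label{eq:fix}
M_\sigma(r)=\min\{|B_r|,\,L_\sigma(r),\,m\}\qquad\text{for all }r>0\,.
\end{equation}

\begin{proposition}\label{weak}
Equation \eqref{eq:fix} has a solution $\sigma\in\mathcal S_m$. Any such solution is, up to translations, the only minimizer for $E_\alpha(m)$. Moreover, there are $0\leq a\leq R$ such that $\sigma=1$ in $B_a$, $\sigma=G_\sigma$ in $B_R\setminus\overline{B_a}$, and $\sigma=0$ outside of $B_R$.
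\end{proposition}

We prepare the proof with two lemmas. In them $\rho^*$ denotes the symmetric decreasing rearrangement of $\rho$. The second lemma uses a standard device from the theory of concave operators \cite{Kr}.

\begin{lemma}\label{sub}
If $\rho$ is critical, then $M_{\rho^*}\leq L_{\rho^*}$.
\end{lemma}

\begin{proof}
Let $u=u_\rho$. Testing \eqref{eq:lap} with $\min\{(u-t)_+,\delta\}/\delta$, we find for every $t\in\R$ that
\begin{equation}\label{eq:flux}
\kappa\int_{\{u>t\}}(G_\rho-\rho)\,dx=\lim_{\delta\downarrow0}\frac1\delta\int_{\{t<u<t+\delta\}}|\nabla u|^2\,dx\geq0\,.
\end{equation}
Given $r>0$, choose $t$ and a set $\Omega$ with $\{u>t\}\subset\Omega\subset\{u\geq t\}$ and $|\Omega|=|B_r|$. Within $\{u=t\}$ we choose the part on which $\rho$ is largest. Then \eqref{eq:el} implies $\int_\Omega\rho=M_{\rho^*}(r)$. By \eqref{eq:flux}, \eqref{eq:flat} and Riesz's rearrangement inequality \cite[Thm.~3.7]{LL}, we have $\int_\Omega\rho\leq\int_\Omega G_\rho\leq L_{\rho^*}(r)$.
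\end{proof}

\begin{lemma}\label{comp}
Let $\sigma,\tau\in\mathcal S_m$. If $\sigma$ solves \eqref{eq:fix} and $M_\tau\leq L_\tau$, then $M_\tau\leq M_\sigma$.
\end{lemma}

\begin{proof}
Let both supports lie in $B_{r_1}$, and let $\theta\in[0,1]$ be the largest number with $M_\sigma\geq\theta M_\tau$. For $s\geq r_1$ we have $M_\sigma(s)-\theta M_\tau(s)=(1-\theta)m$. Hence, by \eqref{eq:mono}, for $r\leq r_1$,
$$
L_\sigma(r)-\theta L_\tau(r)\geq(1-\theta)\,m\,k_r(r_1)\geq(1-\theta)\,\delta\,|B_r|\,,
$$
where $\delta=\min\{1,m\gamma(2r_1)^{\alpha-2}\}$. Each of $L_\tau(r)$, $|B_r|$ and $m$ is at least $M_\tau(r)$. So \eqref{eq:fix} gives $M_\sigma\geq(\theta+\delta(1-\theta))M_\tau$ on $(0,r_1]$, and beyond $r_1$ this inequality is trivial. Therefore $\theta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $\rho$ be any minimizer for $E_\alpha(m)$.

\emph{Step 1. Existence and form of a solution.} Let $\sigma_0$ be the characteristic function of the centered ball of volume $m$, and define $\sigma_{n+1}$ by
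$$
M_{\sigma_{n+1}}(r)=\min\{|B_r|,\,L_{\sigma_n}(r),\,m\}\,.
$$
As a function of the volume $|B_r|$, the right side is concave, non-decreasing and $1$-Lipschitz, and it equals $m$ for large $r$. So $\sigma_{n+1}\in\mathcal S_m$. By induction, \eqref{eq:mono} and Lemma \ref{sub} give $M_{\rho^*}\leq M_{\sigma_{n+1}}\leq M_{\sigma_n}$. The limit is therefore of the form $M_\sigma$ with $\sigma\in\mathcal S_m$, and it solves \eqref{eq:fix} by monotone convergence.

Now let $\sigma\in\mathcal S_m$ be any solution, and let $a\leq R$ be the radii of $\{\sigma=1\}$ and of $\{\sigma>0\}$. For $a<r<R$ we have $M_\sigma(r)<\min\{|B_r|,m\}$. Hence $M_\sigma=L_\sigma$ and $\sigma=G_\sigma$ there. By \eqref{eq:rad}, $\phi_\sigma$ is non-decreasing on $[0,\infty)$ and constant on $[a,R]$. Thus $\sigma$ is critical with $\mu=\phi_\sigma(R)$. By Lemmas \ref{sub} and \ref{comp} and by \eqref{eq:mono},
\begin{equation}\label{eq:order}
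M_{\rho^*}\leq M_\sigma\,,\qquad L_{\rho^*}\leq L_\sigma\,.
\end{equation}

\emph{Step 2. A virial identity.} Let $D^{(s)}[\rho]=\frac12\iint\rho(x)|x-y|^s\rho(y)\,dx\,dy$. By \eqref{eq:el}, $\rho\nabla\phi_\rho=-\nabla(u_\rho)_+$ a.e. Hence
$$
\alpha D^{(\alpha)}[\rho]-d\,D^{(-d)}[\rho]=\int\rho\,x\cdot\nabla\phi_\rho\,dx=N\int(u_\rho)_+\,dx\,,
$$
that is,
\begin{equation}\label{eq:virial}
d\,\E_\alpha[\rho]=(d+\alpha)\,D^{(\alpha)}[\rho]-N\int(u_\rho)_+\,dx\,.
\end{equation}
The same identity holds for $\sigma$. We compare the two terms on the right side separately.

\emph{Step 3. The attraction.} We have $|x|^\alpha=c\int_0^\infty(1-e^{-t|x|^2})\,t^{-1-\alpha/2}\,dt$ with $c>0$. So the strict form of Riesz's inequality \cite[Thm.~3.9]{LL} gives $D^{(\alpha)}[\rho]\geq D^{(\alpha)}[\rho^*]$, with equality only if $\rho$ is a translate of $\rho^*$. The function $Y=|x|^\alpha*(\rho^*+\sigma)$ is radial and strictly increasing, and by \eqref{eq:order}
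$$
D^{(\alpha)}[\rho^*]-D^{(\alpha)}[\sigma]=\frac12\int Y(\rho^*-\sigma)\,dx=\frac12\int_0^\infty(M_\sigma-M_{\rho^*})\,dY\geq0\,.
$$
Thus $D^{(\alpha)}[\rho]\geq D^{(\alpha)}[\sigma]$, with equality only if $\rho$ is a translate of $\sigma$.

\emph{Step 4. The potential.} We follow \cite{Ta}. For $0<t<\max u_\rho$ define $r=r(t)$ by $|B_r|=|\{u_\rho>t\}|$. Since $\rho=1$ on $\{u_\rho>t\}$, \eqref{eq:order} gives $M_\sigma(r)=|B_r|$, so $r\leq a$. By the isoperimetric inequality, the coarea formula, the Schwarz inequality and \eqref{eq:flux}, we have for a.e.\ $t$
$$
(N\omega_Nr^{N-1})^2\leq\big(-N\omega_Nr^{N-1}r'(t)\big)\ \kappa\int_{\{u_\rho>t\}}(G_\rho-1)\,dx\,.
$$
By Riesz's inequality, \eqref{eq:order} and \eqref{eq:rad},
$$
\kappa\int_{\{u_\rho>t\}}(G_\rho-1)\,dx\leq\kappa\,\big(L_\sigma(r)-M_\sigma(r)\big)=-N\omega_Nr^{N-1}u_\sigma'(r)\,.
$$
Hence $\frac{d}{dt}u_\sigma(r(t))\geq1$ a.e. The function $t\mapsto u_\sigma(r(t))$ is non-negative and non-decreasing, so $u_\sigma(r(t))\geq t$. This implies $|\{u_\sigma\geq t\}|\geq|\{u_\rho>t\}|$, and therefore $\int(u_\sigma)_+\geq\int(u_\rho)_+$.

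By \eqref{eq:virial} and Steps 3 and 4, $\E_\alpha[\rho]\geq\E_\alpha[\sigma]$, with equality only if $\rho$ is a translate of $\sigma$. Since $\rho$ is a minimizer, equality holds.
\end{proof}

\section{A transport inequality for $\alpha\geq2$}\label{sec:strong}

In this section $\alpha\geq2$ and $\sigma\in\A_m$ is a radial critical density. We abbreviate $u=u_\sigma$ and $G=G_\sigma$. All projections of $\sigma$ are equal to
$$
g(z)=2\pi\int_{|z|}^\infty\sigma(s)\,s\,ds\,,\qquad z\in\R^d\,.
$$
Let $W(f,g)^\alpha$ be the infimum of $\int|z-z'|^\alpha\,d\pi$ over all couplings $\pi$ of $f$ and $g$.

\begin{proposition}\label{strong}
There is a $c>0$, depending only on $N$ and $\alpha$, such that every compactly supported $\rho\in\A_m$ with $\int x\rho\,dx=0$ satisfies
\begin{equation}\label{eq:strong}
\E_\alpha[\rho]\geq\E_\alpha[\sigma]+c\,m\,\langle W(f_O,g)^\alpha\rangle\,.
\end{equation}
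Consequently, $\sigma$ is, up to translations, the only minimizer for $E_\alpha(m)$.
\end{proposition}

\subsection{Radial critical densities}

The function $G$ is $C^1$. It is constant for $\alpha=2$. For $\alpha>2$ it is radial and strictly subharmonic, and hence strictly increasing.

\begin{lemma}\label{structure}
There are $0\leq a\leq R$ such that $u=0$ on $[0,a)$, $u>0$ on $(a,R)$ and $u<0$ on $(R,\infty)$. Thus $\sigma=G$ in $B_a$, $\sigma=1$ in $B_R\setminus\overline{B_a}$, and $\sigma=0$ outside of $B_R$. Moreover,
$$
q(r)=\frac{u(r)}{R^2-r^2}
$$
is non-decreasing on $[0,R)$.
\end{lemma}

\begin{proof}
On $\{u<0\}$ we have $-\Delta u=\kappa G>0$. By the minimum principle this set has no bounded component, so it equals $\{|x|>R\}$ for some $R>0$. By \eqref{eq:lap},
\begin{equation}\label{eq:ode}
(r^{N-1}u')'=\kappa\,r^{N-1}(\sigma-G)\,.
\end{equation}
Let $(r_1,r_2)$ be a component of $\{r>0:u(r)>0\}$. Then $u'(r_1)=0$, because $r_1$ is either zero or a local minimum of $u$. Since $u'<0$ somewhere in $(r_1,r_2)$, equation \eqref{eq:ode} shows that $G>1$ somewhere in this interval, and hence on all of $[r_2,\infty)$. So $r^{N-1}u'$ is strictly decreasing on $[r_2,\infty)$. As $u(r_2)=0$ and $u'(r_2)\leq0$, we get $u<0$ beyond $r_2$, that is, $r_2=R$. Thus there is at most one component, which we call $(a,R)$. If there is none, we put $a=R$. The form of $\sigma$ follows from \eqref{eq:el} and \eqref{eq:flat}.

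For the last assertion we may assume that $a<R$. Let $\lambda>0$ and $v(r)=u(r)-\lambda(R^2-r^2)$. Then $v'(a)\geq0$ and, on $(a,R)$,
$$
(r^{N-1}v')'=r^{N-1}\big(\kappa(1-G)+2N\lambda\big)\,.
$$
The factor in parentheses on the right side is non-increasing. So once $v'$ is negative, it stays negative up to $R$. Since $v(R)=0$, the set $\{r\in[a,R):v(r)\geq0\}=\{r\in[a,R):q(r)\geq\lambda\}$ is either empty or an interval with right endpoint $R$. As $\lambda>0$ is arbitrary, as $q\geq0$, and as $q=0$ on $[0,a)$, the function $q$ is non-decreasing.
\end{proof}

\subsection{The projected energy}

For densities on $\R^d$ we define
$$
\F[f]=\frac{\omega_d}2\int f^2\,dz+\frac{d+\alpha}{2d}\iint f(z)\,|z-z'|^\alpha f(z')\,dz\,dz'\,.
$$
The first $N-2$ coordinates of a uniformly distributed point on $\Sph^{N-1}$ are uniformly distributed in the unit ball of $\R^d$. Hence $\langle F(P_Ox)\rangle$ is the mean of a function $F$ over the centered ball $B'_{|x|}\subset\R^d$ of radius $|x|$. In particular,
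$$
\langle|P_Ox|^\alpha\rangle=\frac d{d+\alpha}\,|x|^\alpha\,,\qquad\left\langle\frac{\chi_{B_\delta'}(P_Ox)}{|B_\delta'|}\right\rangle=\frac1{\omega_d\max\{|x|,\delta\}^d}\,.
$$
Letting $\delta\to0$, we obtain for all bounded, compactly supported $\rho$
\begin{equation}\label{eq:slice}
\E_\alpha[\rho]=\langle\F[f_O]\rangle\,.
\end{equation}

Put $V=\frac{d+\alpha}d\,|z|^\alpha*g$ and $\Phi=\omega_dg+V$. Polarizing \eqref{eq:slice} gives $\int\phi_\sigma\rho\,dx=\langle\int\Phi f_O\,dz\rangle$ for all such $\rho$. So $\phi_\sigma(r)$ is the mean of the radial function $\Phi$ over $B_r'$. Equivalently,
\begin{equation}\label{eq:Phi}
\mu-\Phi=u+\frac rd\,u'=\frac1d\dv\big(u(|z|)\,z\big)\,.
\end{equation}

We now define a radial function $w$ on $B_R'$, which will play the role of a Lagrange multiplier, by
$$
\nabla w(z)=\frac2d\,q(|z|)\,z\,.
$$
By Lemma \ref{structure}, $w$ is convex. Moreover, $w\in C^{2,1}(\overline{B_R'})$. Indeed, \eqref{eq:ode} shows that $u''$ and $u'/r$ are bounded on $(0,R)$, so $u(|z|)$ is $C^{1,1}$. If $a<R$, it also shows that $u\in C^3((a,R])$, so that $q$ is $C^2$ up to $r=R$. If $a=R$, then $q=0$.

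The function $g$ is Lipschitz, positive in $B_R'$, and zero outside. By Lemma \ref{structure},
\begin{equation}\label{eq:compl}
\nabla w=0\quad\text{for }|z|<a\,,\qquad g=\pi(R^2-|z|^2)\quad\text{for }a<|z|<R\,.
\end{equation}
Hence $g\nabla w=\frac{2\pi}d\,u\,z$, and \eqref{eq:Phi} becomes
\begin{equation}\label{eq:mult}
\omega_d\,g+V+\frac1{2\pi}\dv(g\nabla w)=\mu\qquad\text{in }B_R'\,.
\end{equation}

For $0<\epsilon\leq1$ let $w_\epsilon=w+\epsilon|z|^2/2$. Then $\nabla w_\epsilon$ is a bi-Lipschitz diffeomorphism of $B_R'$ onto a ball, and $\nu_\epsilon=(\nabla w_\epsilon)_\#g$ is a bounded density.

\begin{lemma}\label{tangent}
Let $f\geq0$ be continuous on $\R^d$ and supported in $B'_{R_1}$, with $\int f\,dz=m$ and $\int zf\,dz=0$. Then
$$
\F[f]-\J_{\nu_\epsilon}[f]\geq\F[g]+c\,m\,W(f,g)^\alpha-C\epsilon\,,
$$
where $c>0$ depends only on $N$ and $\alpha$, and $C$ does not depend on $f$ or $\epsilon$ once $\sigma$ and $R_1$ are fixed.
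\end{lemma}

\begin{proof}
Let $\psi$ be a Brenier potential from $f$ to $\nu_\epsilon$, and $\vartheta$ one from $\nu_\epsilon$ to $f$. We write $\nabla^2$ for the Alexandrov Hessian of a convex function, which is the density of the absolutely continuous part of its distributional Hessian. In $B_R'$ we set
$$
T=\nabla\vartheta\circ\nabla w_\epsilon\,,\qquad\xi=T-z\,,\qquad K=\nabla^2w_\epsilon\,,\qquad H=\nabla^2\vartheta\circ\nabla w_\epsilon\,,
$$
and $X=K^{1/2}HK^{1/2}$. The map $T$ pushes $g$ forward to $f$, and $|\xi|\leq R+R_1$. On $\{f>0\}$ the function $\psi$ differs from $\vartheta^*$ by a locally constant function. So by McCann's results on the Monge--Amp\`ere equation and on Hessians of Legendre transforms \cite[Thm.~4.4 and Appendix]{Mc}, a.e.\ in $B_R'$ the matrix $H$ is positive definite and
\begin{equation}\label{eq:ma}
\nabla\psi(T)=\nabla w_\epsilon\,,\qquad\nabla^2\psi(T)=H^{-1}\,,\qquad f(T)\det X=g\,.
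\end{equation}
Integrals involving $g$ will be over $B_R'$. All terms $O(\epsilon)$ below are uniform in $f$.

\emph{Step 1. The local terms.} Let
$$
\mathcal L=\frac{\omega_d}2\int f^2\,dz+\frac1{4\pi}\int f^2\,d(\Delta\psi)\,.
$$
We drop the singular part of $\Delta\psi$, which is non-negative, and use \eqref{eq:ma} and $\tr H^{-1}=\tr(KX^{-1})$. This gives
$$
\mathcal L\geq\int\frac{g^2}{\det X}\left(\frac{\omega_d}2+\frac1{4\pi}\tr(KX^{-1})\right)dz\,.
$$
For positive numbers $t_l$ one has $1/\prod_l t_l\geq1-\sum_l(t_l-1)$. We apply this to the eigenvalues of $X$, and to the same list with one eigenvalue repeated. In an eigenbasis of $X$ the diagonal entries of $K$ are positive, so we find
$$
\frac1{\det X}\geq1-\tr(X-I)\,,\qquad\frac{\tr(KX^{-1})}{\det X}\geq\tr K-\tr\big(((\tr K)I+K)(X-I)\big)\,.
$$
With the matrix field
$$
Q_\epsilon=g^2\left(\frac{\omega_d}2\,I+\frac1{4\pi}\big((\Delta w_\epsilon)I+\nabla^2w_\epsilon\big)\right)
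$$
we therefore have
\begin{equation}\label{eq:loc1}
\mathcal L\geq\frac{\omega_d}2\int g^2\,dz+\frac1{4\pi}\int g^2\Delta w_\epsilon\,dz-\int\tr\big(Q_\epsilon(X-I)\big)\,dz\,.
\end{equation}

The field $Q_\epsilon$ is Lipschitz and positive semidefinite, it vanishes on $\partial B_R'$, and it commutes with $K$. So $\tr(Q_\epsilon X)=\tr(Q_\epsilon HK)$. Let $T_\delta$ and $H_\delta$ be defined like $T$ and $H$, with $\vartheta$ replaced by a mollification. Then $H_\delta K$ is the Jacobian matrix of $T_\delta$, and
$$
\int\tr(Q_\epsilon H_\delta K)\,dz=-\int\dv Q_\epsilon\cdot T_\delta\,dz\,.
$$
The integrand on the left side is non-negative, since $KQ_\epsilon$ and $H_\delta$ are symmetric and positive semidefinite. As $\delta\to0$, we have $H_\delta\to H$ a.e., and $T_\delta\to T$ a.e.\ and boundedly. By Fatou's lemma and $\int\tr Q_\epsilon=-\int\dv Q_\epsilon\cdot z$,
\begin{equation}\label{eq:loc2}
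-\int\tr\big(Q_\epsilon(X-I)\big)\,dz\geq\int\dv Q_\epsilon\cdot\xi\,dz\,.
\end{equation}

Next, we compute, a.e.\ in $B_R'$,
\begin{align*}
\dv Q_0&=\omega_d\,g\nabla g+\frac g{2\pi}\big(\Delta w\,\nabla g+g\nabla\Delta w+\nabla^2w\,\nabla g\big)\\
&=g\left(\omega_d\nabla g+\frac1{2\pi}\nabla\dv(g\nabla w)+\nabla w\right)=g\,(\nabla w-\nabla V)\,.
\end{align*}
The second equality holds for $|z|<a$ because $\nabla w=0$ there, and for $a<|z|<R$ because the Hessian of $g$ is $-2\pi I$ there. The third equality is \eqref{eq:mult}. Again by \eqref{eq:compl},
$$
\frac1{4\pi}\int g^2\Delta w\,dz=-\frac1{2\pi}\int g\nabla g\cdot\nabla w\,dz=\int g\,z\cdot\nabla w\,dz\,.
$$
Replacing $w$ by $w_\epsilon$ in these two identities produces errors $O(\epsilon)$. Thus \eqref{eq:loc1} and \eqref{eq:loc2} yield
$$
\mathcal L\geq\frac{\omega_d}2\int g^2\,dz+\int g\,T\cdot\nabla w_\epsilon\,dz-\int g\,\nabla V\cdot\xi\,dz-C\epsilon\,.
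$$
By \eqref{eq:ma}, $\int g\,T\cdot\nabla w_\epsilon\,dz=\int z\cdot\nabla\psi\,f\,dz$. We have shown that
\begin{equation}\label{eq:loc3}
\frac{\omega_d}2\int f^2\,dz-\J_{\nu_\epsilon}[f]\geq\frac{\omega_d}2\int g^2\,dz-\int g\,\nabla V\cdot\xi\,dz-C\epsilon\,.
\end{equation}

\emph{Step 2. The attraction.} Since $\alpha\geq2$, there is a $c_\alpha>0$ such that
$$
|p+p'|^\alpha\geq|p|^\alpha+\alpha|p|^{\alpha-2}p\cdot p'+c_\alpha|p'|^\alpha\qquad\text{for all }p,p'\in\R^d\,.
$$
We take $p=z-z'$ and $p'=\xi(z)-\xi(z')$ and integrate against $g(z)g(z')$. This shows that the second term of $\F[f]$ exceeds that of $\F[g]$ by at least
$$
\int g\,\nabla V\cdot\xi\,dz+c\iint g(z)\,|\xi(z)-\xi(z')|^\alpha g(z')\,dz\,dz'\,.
$$
Both $f$ and $g$ are centered, so $\int g\,\xi\,dz=0$. By Jensen's inequality the double integral is at least $m\int g\,|\xi|^\alpha\,dz\geq m\,W(f,g)^\alpha$. Adding \eqref{eq:loc3} completes the proof.
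\end{proof}

\begin{proof}[Proof of Proposition \ref{strong}]
Suppose first that $\rho$ is continuous. By \eqref{eq:slice}, Proposition \ref{key} and Lemma \ref{tangent},
$$
\E_\alpha[\rho]\geq\big\langle\F[f_O]-\J_{\nu_\epsilon}[f_O]\big\rangle\geq\F[g]+c\,m\,\langle W(f_O,g)^\alpha\rangle-C\epsilon\,.
$$
Since $\F[g]=\E_\alpha[\sigma]$, we obtain \eqref{eq:strong} as $\epsilon\to0$. For general $\rho$ we convolve with a radial mollifier supported in $B_\delta$. This preserves $\A_m$ and the center of mass, changes $W(f_O,g)$ by at most $m^{1/\alpha}\delta$, and changes the energy by $o(1)$ as $\delta\to0$.

Now let $\rho$ be a centered minimizer. It has compact support, so \eqref{eq:strong} gives $f_O=g$ for a.e.\ $O$. The Fourier transforms of $\rho$ and $\sigma$ then agree on almost every subspace of dimension $d\geq1$. They are continuous, so $\rho=\sigma$.
\end{proof}

\section{Proof of the main results, Theorems \ref{main1} and \ref{main2}}

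\subsection{Uniqueness and symmetry}

For $\alpha<2$, Theorem \ref{main1} is contained in Proposition \ref{weak}. For $\alpha\geq2$ it follows from Lemma \ref{radialex}, Proposition \ref{strong} and Lemma \ref{structure}.

These results also give a criterion which we use below. A density $\sigma\in\A_m$ is the centered minimizer if and only if
\begin{itemize}
\item it belongs to $\mathcal S_m$ and solves \eqref{eq:fix}, in case $\alpha<2$;
\item it is radial and critical, in case $\alpha\geq2$.
\end{itemize}

\subsection{The liquid phase}

The operator defining $\Lambda$ is compact and self-adjoint and has a positive kernel. By the Perron--Frobenius theorem, $\Lambda$ is simple and every non-negative eigenfunction is a multiple of $\eta$. In particular, $\eta$ is radial. It is bounded because the operator improves integrability. For $\alpha<2$, Riesz's inequality and the simplicity of $\Lambda$ give $\eta=\eta^*$. The eigenvalue equation then shows that, in $B_1$, the function $\eta$ is strictly decreasing for $\alpha<2$, constant for $\alpha=2$, and strictly increasing for $\alpha>2$.

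Let $m\leq m_{c_1}$ and $\sigma(x)=(m/m_{c_1})\,\eta(x/R_*)$. Then $\sigma\in\A_m$, and $G_\sigma=\sigma$ in $B_{R_*}$ by the choice of $R_*$. Thus $L_\sigma=M_\sigma$ on $[0,R_*]$ and $L_\sigma>M_\sigma=m$ beyond $R_*$. So $\sigma$ solves \eqref{eq:fix}, and it is critical by \eqref{eq:rad}. Hence it is the minimizer. This proves part (1) of Theorem \ref{main2}.

Conversely, suppose that the centered minimizer satisfies $\rho=G_\rho$ throughout its support $B_R$. Then $\rho(R\,\cdot)$ is a non-negative eigenfunction, with eigenvalue $(\gamma R^{\alpha+d})^{-1}$. So $R=R_*$ and $\rho$ is a multiple of $\eta(\cdot/R_*)$. Now $\rho\leq1$ forces $m\leq m_{c_1}$.

\subsection{The solid phase}

Let $\sigma=\chi_{B_R}$ with $|B_R|=m$. We show that $\sigma$ is the minimizer if and only if $m\geq m_{c_2}$, that is, if and only if $\beta R^{\alpha+d}\geq d$.

Let $e$ be a unit vector. In polar coordinates $(s,\omega)$ about $e$, the unit ball is given by $0<s<2\omega_1$, where $\omega_1$ is the component of $\omega$ in the direction $-e$. This gives
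\begin{align*}
\int_{B_1}|e-y|^\alpha\,dy&=\frac1{N+\alpha}\int_{\Sph^{N-1}}(2\omega_1)_+^{N+\alpha}\,d\omega=\omega_N\,b\,,\\
\alpha\int_{B_1}|e-y|^{\alpha-2}(e-y)\cdot e\,dy&=\frac{\alpha(N+\alpha)}{2(N+\alpha-1)}\,\omega_N\,b\,.
\end{align*}
In $B_R$ the Newtonian part of $\phi_\sigma$ is a constant minus $d\,\omega_Nr^2/2$. Therefore
\begin{align*}
\phi_\sigma'(R)&=\omega_NR\,(\beta R^{\alpha+d}-d)&&\text{if }\alpha\leq2\,,\\
\phi_\sigma(R)-\phi_\sigma(0)&=\tfrac12\,\omega_NR^2\,(\beta R^{\alpha+d}-d)&&\text{if }\alpha\geq2\,.
\end{align*}

If $\alpha<2$, then $L_\sigma(r)/|B_r|$ is decreasing and $L_\sigma$ is increasing. So \eqref{eq:fix} holds if and only if $L_\sigma(R)\geq m$. By \eqref{eq:rad} this means $\phi_\sigma'(R)\geq0$.

If $\alpha\geq2$, then $\sigma$ is critical if and only if $\phi_\sigma\leq\phi_\sigma(R)$ on $[0,R]$ and $\phi_\sigma\geq\phi_\sigma(R)$ on $[R,\infty)$. The quotient $L_\sigma/M_\sigma$ is non-decreasing. By \eqref{eq:rad} there is thus an $r_0\geq0$ such that $\phi_\sigma$ is strictly decreasing on $[0,r_0]$ and non-decreasing on $[r_0,\infty)$. So $\sigma$ is critical if and only if $\phi_\sigma(0)\leq\phi_\sigma(R)$.

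In both cases the condition is $\beta R^{\alpha+d}\geq d$. This proves part (3) of Theorem \ref{main2} and its converse.

\subsection{The intermediate phase}

For $\alpha=2$ we have $\eta=\chi_{B_1}$, $\Lambda=\omega_N$ and $\beta=2$, so $m_{c_1}=m_{c_2}=d\,\omega_N/2$. For $\alpha\neq2$ the minimizer at $m=m_{c_1}$ is not constant on its support. By part (3) this implies $m_{c_1}<m_{c_2}$.

Finally, let $m_{c_1}<m<m_{c_2}$. The centered minimizer $\rho$ has the form described in Proposition \ref{weak} or Lemma \ref{structure}. If $a=0$ or $a=R$, then either $\rho=G_\rho$ in $B_R$ or $\rho=\chi_{B_R}$. Both possibilities were excluded in the two previous subsections, so $0<a<R$. On the open region where $\rho=G_\rho$, the density is positive, strictly monotone and at most one, and hence strictly less than one. This proves part (2) and completes the proof of Theorem \ref{main2}. \qed

\end{document}
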